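# Unfold, do not rename: a short proof that infinitary terms modulo α-equivalence form a final coalgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurz, Petrişan, Severi and de Vries proved that, for any binding signature, the infinitary terms with finitely many free variables, modulo α-equivalence, form a final coalgebra in nominal sets. They also proved that on such terms metric completion commutes with the quotient by α-equivalence. We give a short, self-contained proof of both statements. Their theory of safe maps and safe squares is replaced by one lifting lemma, proved in a few lines without reference to names or supports. The lemma also shows that both safety hypotheses in their criterion for general functors are redundant.

## 1. Introduction

Gabbay and Pitts [5] showed that finite terms with binders, modulo α-equivalence, form the initial algebra of a functor $G$ on nominal sets. Kurz, Petrişan, Severi and de Vries [8] identified the final coalgebra of $G$ (Theorem 1 below).

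The hard part of their theorem is a surjectivity statement. An element of the final coalgebra is a compatible sequence of α-classes of truncated terms, and one must find a single raw term that represents them all. But a representative at one depth need not extend to the next. For example, $\lambda x.{*}$ represents the depth-one truncation of $\lambda y.x$, yet no representative of $\lambda y.x$ begins with $\lambda x$.

**Previous proofs.** For the λ-calculus, surjectivity was proved in [7, Theorem 22] using "α-safe" representatives, whose binders differ from each other and from the free variables.

For general signatures, [8, §5.6] develops an abstract form of this method. It introduces safe elements, safe maps, safe squares, maps with orbit-finite fibres, and forward- and backward-safe pairs. It takes seventeen lemmas and also uses the fact that name abstraction has a finitary right adjoint.

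To my knowledge, no simpler proof of the general theorem has appeared. Cerda's extension to mixed inductive-coinductive terms [4] works by showing that the development of [8] still applies. The work on rational terms [9, 10] quotes the theorem.

**What is new.** The obstruction above arises because truncation discards the rest of the term. We keep it, by labelling the leaves with the elements of the coalgebra that remain to be unfolded. In the λ-calculus, if a leaf unfolds to an abstraction, we write that abstraction as $\langle x\rangle u$ in *any* way, output $\lambda x$, and continue with $u$. No choice ever has to be revised, and there is no freshness invariant to maintain.

This is Lemma 2, and it replaces all of [8, §5.6]. It applies to every quotient of a functor that preserves surjections, so it also strengthens [8, Corollary 5.47]. The other two ingredients, Lemmas 4 and 5, are standard and are needed in [8] too. We prove them as well, and use no result of [7] or [8].

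**Credit for the method.** In the category of sets, lifting a coalgebra by splitting a surjective natural transformation is a familiar device; see, for example, [2, 6]. Surjections of nominal sets need not split, so we lift one element at a time. The closest nominal antecedent is due to Milius and Wißmann [10, §3]. Taking the theorem of [8] as given, they choose binder names in an orbit-finite coalgebra and unfold it into rational λ-trees. The observation here is that unfolding with arbitrary choices proves the theorem of [8] itself.

## 2. Definitions and statement

### Nominal sets

We use only the following elementary material [11, Chapters 2 and 4].

Fix a countably infinite set $V$ of names, and let the finite permutations of $V$ act on a set $X$. A set $S\subseteq V$ *supports* $u\in X$ if every permutation fixing $S$ pointwise fixes $u$. The set $X$ is *nominal* if each $u$ has a finite support. There is then a least finite support, $\operatorname{supp}u$. Nominal sets and equivariant maps form the category $\mathsf{Nom}$.

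Coproducts and finite products in $\mathsf{Nom}$ are formed as for sets, and the support of a tuple is the union of the supports of its entries. The limit of a chain $X_0\leftarrow X_1\leftarrow\cdots$ consists of the finitely supported compatible sequences $(u_n)$, that is, those with $\bigcup_n\operatorname{supp}u_n$ finite. We write $1=\{*\}$ and $!_X\colon X\to1$.

The *abstraction* $[V]X$ is the quotient of $V\times X$ that identifies $(x,u)$ with $(y,v)$ when $(x\;z)u=(y\;z)v$ for some $z\notin\operatorname{supp}(x,u,y,v)$. The class of $(x,u)$ is written $\langle x\rangle u$, and $[V]f$ sends $\langle x\rangle u$ to $\langle x\rangle f(u)$. The basic properties are:

- **(A1)** $\operatorname{supp}(\langle x\rangle u)=\operatorname{supp}u\setminus\{x\}$.
- **(A2)** If $\langle x\rangle u=\langle x\rangle v$, then $u=v$.
- **(A3)** If $z\notin\operatorname{supp}(\langle x\rangle u)$, then $\langle x\rangle u=\langle z\rangle\,(x\;z)u$.

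For a list $\bar x=(x_1,\dots,x_m)$, write $\langle\bar x\rangle u$ for $\langle x_1\rangle\cdots\langle x_m\rangle u$.

### Terms

A *binding signature* is a set $\Sigma$ of operations, each with an arity $(m_1,\dots,m_k)\in\mathbb N^k$, where $k\ge0$. It determines two functors on $\mathsf{Nom}$:

$$FX=V+\coprod_{\mathsf{op}\in\Sigma}\ \prod_{i=1}^k (V^{m_i}\times X),\qquad GX=V+\coprod_{\mathsf{op}\in\Sigma}\ \prod_{i=1}^k[V]^{m_i}X. \tag{1}$$

A *raw term* is a finite or infinite tree of the form $x\in V$ or $\mathsf{op}(\bar x_i.t_i)_{i=1}^k$, where the $t_i$ are raw terms and $\bar x_i\in V^{m_i}$ binds in $t_i$. Let $T^\infty$ be the set of raw terms and $T$ the set of finite ones. Permutations act on all names in a term.

The truncation $t|_n$ replaces each subterm at depth $n$ by $*$, so $t|_0=*$. The truncations at depth $n$ are exactly the elements of $F^n1$. A raw term is the same thing as a compatible sequence of truncations.

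On finite terms, possibly containing $*$, free variables are given by

$$\operatorname{fv}(*)=\emptyset,\qquad \operatorname{fv}(x)=\{x\},\qquad \operatorname{fv}(\mathsf{op}(\bar x_i.t_i)_i)=\bigcup_i(\operatorname{fv}(t_i)\setminus\bar x_i).$$

The relation $=_\alpha$ on these terms is defined inductively by $*=_\alpha *$, by $x=_\alpha x$, and by the rule

$$\frac{(\bar x_i\;\bar z_i)\,t_i=_\alpha(\bar y_i\;\bar z_i)\,s_i\quad\text{for all }i}{\mathsf{op}(\bar x_i.t_i)_i=_\alpha\mathsf{op}(\bar y_i.s_i)_i}. \tag{2}$$

Here $\bar z_i$ is a list of $m_i$ distinct names occurring in neither term, and $(\bar x\;\bar z)=(x_1\;z_1)\circ\cdots\circ(x_m\;z_m)$.

For $t,s\in T^\infty$, put $\operatorname{fv}(t)=\bigcup_n\operatorname{fv}(t|_n)$, and write $t=_\alpha s$ if $t|_n=_\alpha s|_n$ for all $n$. Let $T^\infty_{\rm ffv}$ be the set of raw terms with finitely many free variables.

The set $T^\infty$ is the completion of $T$ for the metric $\inf\{2^{-n}:t|_n=s|_n\}$. Its subset $T^\infty_{\rm ffv}$ consists of the limits of those Cauchy sequences $(t_j)$ in $T$ for which $\bigcup_j\operatorname{fv}(t_j)$ is finite. Indeed, each truncation of such a limit is a truncation of some $t_j$. Conversely, $t$ is the limit of the terms $t|_j$ with $*$ replaced by one fixed name.

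Let $(T/\alpha)^\infty$ be the completion of $T/\alpha=T/{=_\alpha}$ for the metric $\inf\{2^{-n}:t|_n=_\alpha s|_n\}$. The permutation action extends to it by continuity. Let $(T/\alpha)^\infty_{\rm fs}$ be its set of finitely supported elements.

**Theorem 1** ([8, Proposition 5.33, Theorem 5.34, Corollary 5.35]). *For every binding signature:*

**(a)** *The quotient map $T\to T/\alpha$ extends to a continuous equivariant map $a\colon T^\infty\to(T/\alpha)^\infty$, and $a(t)=a(s)$ if and only if $t=_\alpha s$.*

**(b)** *The preimage of $(T/\alpha)^\infty_{\rm fs}$ under $a$ is $T^\infty_{\rm ffv}$, and $a$ maps $T^\infty_{\rm ffv}$ onto $(T/\alpha)^\infty_{\rm fs}$. Thus completion commutes with the quotient:*
$$T^\infty_{\rm ffv}/\alpha\;\cong\;(T/\alpha)^\infty_{\rm fs}.$$

**(c)** *The nominal set $T^\infty_{\rm ffv}/\alpha$ is a final $G$-coalgebra, with structure map*
$$[x]\mapsto x,\qquad[\mathsf{op}(\bar x_i.t_i)_i]\mapsto\mathsf{op}(\langle\bar x_i\rangle[t_i])_i.$$

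## 3. The lifting lemma

In this section $F$ and $G$ are arbitrary endofunctors of $\mathsf{Nom}$, and $q\colon F\to G$ is a natural transformation. We first fix the usual notation for terminal chains.

Let $L_F$ be the set of *all* compatible sequences, finitely supported or not, in the chain $1\leftarrow F1\leftarrow F^21\leftarrow\cdots$ with connecting maps $F^n!_{F1}$. Define $L_G$ likewise.

Applying $q$ in each of $n$ layers gives a natural transformation $q^n\colon F^n\to G^n$, namely $q^n_X=q_{G^{n-1}X}\circ Fq_{G^{n-2}X}\circ\cdots\circ F^{n-1}q_X$, with $q^0=\mathrm{id}$. Splitting off the factor at either end gives

$$q^{n+1}_X=q^n_{GX}\circ F^nq_X=q_{G^nX}\circ Fq^n_X. \tag{3}$$

Put $a_n=q^n_1\colon F^n1\to G^n1$. By (3) and naturality, $G^n!_{G1}\circ a_{n+1}=a_n\circ F^n!_{F1}$. So the $a_n$ define, coordinatewise, a map $a\colon L_F\to L_G$.

A coalgebra $c\colon X\to GX$ has $n$-fold unfoldings $c^n=G^{n-1}c\circ\cdots\circ Gc\circ c\colon X\to G^nX$, with $c^0=\mathrm{id}$. Put $c_n=G^n!_X\circ c^n\colon X\to G^n1$. Then

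$$c_0={!_X},\qquad c_{n+1}=Gc_n\circ c. \tag{4}$$

The $c_n$ form a cone, since $G^n!_{G1}\circ c_{n+1}=G^n(!_{G1}\circ G!_X\circ c)\circ c^n=c_n$. The sequence $(c_n(u))_n\in L_G$ is the *behaviour* of $u\in X$.

**Lemma 2 (lifting).** *Suppose that every $q_X$ is surjective and that $F$ preserves surjections. Then for every coalgebra $c\colon X\to GX$ and every $u\in X$, there is $t\in L_F$ with $a(t)=(c_n(u))_n$.*

*Proof.* Put $w_0=u$. Given $w_n\in F^nX$, use the surjectivity of $F^nq_X$ to choose any $w_{n+1}\in F^{n+1}X$ with

$$F^nq_X(w_{n+1})=F^nc(w_n). \tag{5}$$

Put $t_n=F^n!_X(w_n)$. Since maps into $1$ are unique, (5) gives

$$F^n!_{F1}(t_{n+1})=F^n(!_{GX}\circ q_X)(w_{n+1})=F^n(!_{GX}\circ c)(w_n)=t_n.$$

So $t=(t_n)$ lies in $L_F$. Next, $q^n_X(w_n)=c^n(u)$ for all $n$. This is trivial for $n=0$, and (3), (5) and naturality give the inductive step:

$$q_X^{n+1}(w_{n+1})=q^n_{GX}\bigl(F^nc(w_n)\bigr)=G^nc\bigl(q^n_X(w_n)\bigr)=c^{n+1}(u).$$

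Applying $G^n!_X$ to $q^n_X(w_n)=c^n(u)$ and using naturality once more gives $a_n(t_n)=c_n(u)$. ∎

For a binding signature, $w_n$ is a raw term cut off at depth $n$, with elements of $X$ at the cut. Equation (5) says: unfold each of these elements once, and pick any representative of the result.

Taking $c$ to be final gives the following.

**Corollary 3.** *Under the hypotheses of Lemma 2, suppose that $G$ has a final coalgebra $\nu G$. Let $P$ be the pullback, in sets, of $a\colon L_F\to L_G$ and the behaviour map $\nu G\to L_G$. Then $P\to\nu G$ is surjective.* ∎

This is [8, Corollary 5.47] with both of its safety hypotheses deleted.

## 4. Two standard facts

Call a functor a *binding functor* if it is built from the identity and constant functors by finite products, coproducts and $H\mapsto[V]H$. The functor $G$ of (1) is an example.

The next lemma is the usual terminal-chain construction [1, 3], combined with the known fact that abstraction preserves limits [11, Chapter 4].

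**Lemma 4.** *Let $G$ be a binding functor. Let $Z\subseteq L_G$ be the nominal set of finitely supported sequences, with projections $p_n\colon Z\to G^n1$. Then the maps $Gp_n$ are jointly injective, and $Z$ carries a final coalgebra structure $\zeta\colon Z\to GZ$ with $Gp_n\circ\zeta=p_{n+1}$. Each element of $Z$ is its own behaviour.*

*Proof.* We first show that $G$ preserves limits of chains $X_0\leftarrow X_1\leftarrow\cdots$. This is clear for the identity and for constants. The property passes to finite products componentwise, and to coproducts because a compatible sequence stays in one summand. It remains to treat $[V]$.

Let $X=\lim X_n$, and let $w_n\in[V]X_n$ form a compatible sequence supported by a finite set $S$. Pick $x\notin S$. By (A3), $w_n=\langle x\rangle u_n$ for some $u_n\in X_n$. The sequence $u=(u_n)$ is compatible by (A2), and is supported by $S\cup\{x\}$ by (A1). So $\langle x\rangle u\in[V]X$ has projections $w_n$. If two elements of $[V]X$ have the same projections, use (A3) to write them as $\langle y\rangle v$ and $\langle y\rangle v'$ with the same $y$. By (A2), $v$ and $v'$ have the same projections, so $v=v'$.

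Now $Z$ is the limit in $\mathsf{Nom}$ of the chain $(G^n1)$, so the maps $Gp_n\colon GZ\to G^{n+1}1$ form a limit cone. Hence they are jointly injective, and there is an equivariant $\zeta$ with $Gp_n\circ\zeta=p_{n+1}$.

For a coalgebra $c\colon X\to GX$ and an equivariant map $f\colon X\to Z$, joint injectivity and (4) give

$$\zeta\circ f=Gf\circ c\iff \forall n:\ p_{n+1}\circ f=G(p_n\circ f)\circ c\iff\forall n:\ p_n\circ f=c_n.$$

Exactly one $f$ satisfies the last condition, because the $c_n$ form a cone. So $(Z,\zeta)$ is final. Taking $c=\zeta$ and $f=\mathrm{id}$ gives $\zeta_n=p_n$, which is the last claim. ∎

Now let $F$ and $G$ be the functors (1). Define $q\colon F\to G$ by

$$q_X(x)=x,\qquad q_X\bigl(\mathsf{op}(\bar x_i.u_i)_i\bigr)=\mathsf{op}(\langle\bar x_i\rangle u_i)_i.$$

Each $q_X$ is surjective and $F$ preserves surjections, so Lemma 2 applies. We have $L_F=T^\infty$. By (3), each $a_n$ is surjective, and

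$$a_{n+1}(x)=x,\qquad a_{n+1}\bigl(\mathsf{op}(\bar x_i.t_i)_i\bigr)=\mathsf{op}\bigl(\langle\bar x_i\rangle a_n(t_i)\bigr)_i. \tag{6}$$

The second fact is the correspondence between abstraction and α-equivalence of finite terms, due to Gabbay and Pitts [5].

**Lemma 5.** *For $t,s\in F^n1$, we have $\operatorname{supp}a_n(t)=\operatorname{fv}(t)$. Moreover, $a_n(t)=a_n(s)$ if and only if $t=_\alpha s$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. The first claim passes from $n$ to $n+1$ by (6) and (A1).

The second claim at level $n+1$ is immediate unless $t=\mathsf{op}(\bar x_i.t_i)_i$ and $s=\mathsf{op}(\bar y_i.s_i)_i$ with the same operation. In that case take any lists $\bar z_i$ as in (2). Applying (A3) to each binder, innermost first, and using the equivariance of $a_n$, we get

$$\langle\bar x_i\rangle a_n(t_i)=\langle\bar z_i\rangle a_n\bigl((\bar x_i\;\bar z_i)t_i\bigr),\qquad\langle\bar y_i\rangle a_n(s_i)=\langle\bar z_i\rangle a_n\bigl((\bar y_i\;\bar z_i)s_i\bigr).$$

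By (6), (A2) and the induction hypothesis, $a_{n+1}(t)=a_{n+1}(s)$ holds exactly when the premise of (2) does. ∎

## 5. Proof of Theorem 1

**(a)** By Lemma 5, the sequences $a(t)$ and $a(s)$ agree in coordinate $n$ if and only if $t|_n=_\alpha s|_n$. So the kernel of $a\colon T^\infty\to L_G$ is $=_\alpha$. On finite terms this is the original relation, because a finite term equals all its deep enough truncations, and compatible sequences that agree at $n$ agree below $n$.

Give $L_G$ the metric $\inf\{2^{-n}:e_n=e'_n\}$. It is complete, since each coordinate of a Cauchy sequence is eventually constant. Permutations act on it coordinatewise, by isometries.

The map $a$ is equivariant and nonexpansive, and by the first paragraph it induces an isometric embedding $T/\alpha\to L_G$. The image is dense, because each $a_n$ is surjective and each element of $F^n1$ is the truncation of a finite term. So we may identify $(T/\alpha)^\infty$ with $L_G$, and $(T/\alpha)^\infty_{\rm fs}$ with $Z$. This proves (a).

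**(b)** By Lemma 5, $\bigcup_n\operatorname{supp}a_n(t|_n)=\operatorname{fv}(t)$. Hence $a(t)\in Z$ if and only if $t\in T^\infty_{\rm ffv}$. By Lemma 4, each $e\in Z$ is its own behaviour in $(Z,\zeta)$. By Lemma 2, therefore, $e=a(t)$ for some raw term $t$.

**(c)** By (a) and (b), $a$ induces an equivariant bijection $T^\infty_{\rm ffv}/\alpha\to Z$, and $(Z,\zeta)$ is final by Lemma 4. It remains to identify the structure map.

Let $t=\mathsf{op}(\bar x_i.t_i)_i\in T^\infty_{\rm ffv}$. Each $\operatorname{fv}(t_i)\subseteq\operatorname{fv}(t)\cup\bar x_i$ is finite, so $a(t_i)\in Z$. By (6), for all $n$,

$$Gp_n\bigl(\mathsf{op}(\langle\bar x_i\rangle a(t_i))_i\bigr)=a_{n+1}(t|_{n+1})=Gp_n\bigl(\zeta(a(t))\bigr).$$

Joint injectivity gives $\zeta(a(t))=\mathsf{op}(\langle\bar x_i\rangle a(t_i))_i$. In the same way, $\zeta(a(x))=x$ for a name $x$. ∎

## 6. Remarks

**Generality.** The signature may have any cardinality. The categorical form of surjectivity [8, Theorem 5.72] also follows, for every binding functor $G$ with arbitrary nominal sets as constants. Obtain $F$ by replacing each $[V](-)$ with $V\times(-)$, and let $q$ be induced by $(x,u)\mapsto\langle x\rangle u$. Finite products, coproducts and composites of surjections are surjective, so Corollary 3 applies to the final coalgebra of Lemma 4.

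**Where finite support matters.** The map $a\colon T^\infty\to L_G$ is not surjective in general [8, Example 5.20]. Lemma 2 represents those elements of $L_G$ that are behaviours. Finite support is what makes an element a behaviour, through the choice of the name $x\notin S$ in Lemma 4.

**The choices are not equivariant.** The term produced by Lemma 2 may use infinitely many bound names, and for some α-classes it must [8, Remark 5.25]. This does no harm: Theorem 1 restricts only the free variables, and by Lemma 5 these are determined by $a(t)$.
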